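# The $(\gamma,\Pi)$-Fleming–Viot model: sharp well-posedness and all scaling limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kern and Wiederhold introduced a $\Lambda$-Fleming–Viot type model with intrinsically varying population size and proved its well-posedness under a moment condition and a balance condition. We remove both conditions, allow the population to start from or crash to size zero, and determine exactly when the martingale problem is well-posed. We then find all limits of their model, with no assumption on the sequence of characteristics. Bounded rates lead to the model with crashes. For diverging rates we give a necessary and sufficient condition for convergence, and we identify exactly which $\Xi$-Fleming–Viot processes arise.

## 1 Introduction

**Demography and genealogy.** The effect of an externally prescribed population size on genealogies is well studied. Moderate fluctuations change the time scale of the coalescent [KK03, Fre20], while bottlenecks create simultaneous mergers [BBM+09, GMS22]. For a seasonal model with dormancy, the possible $\Lambda$-coalescent limits are classified in [CGSW22].

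Kern and Wiederhold [KW23], building on [DK99], let the reproduction events themselves drive the size. For a class $\mathfrak C$ of characteristics, they prove well-posedness and continuity under convergence within $\mathfrak C$. They also obtain $\Lambda$-Fleming–Viot limits when deaths and births match asymptotically at each event.

**Completing the model.** An arbitrary sequence in $\mathfrak C$ can behave in two further ways. The size may fluctuate infinitely fast without concentrating. It may also drop so low that otherwise negligible litters reshape the population as it recovers. We add these crashes to the model, settle well-posedness for the enlarged model, and show that this accounts for every limit.

Following [KW23, Section 7.2], we condition on the driving noise. The separation of time scales is in the spirit of [Möh98]. The main new tool is an explicit supermartingale that controls recovery uniformly in the depth of the crash.

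**Outline.** Section 2 states the results. Section 3 studies the size process and regrowth. Sections 4 and 5 treat bounded and diverging rates. Section 6 proves well-posedness and is independent of Sections 4 and 5.

## 2 Model and main results

### 2.1 The $(\gamma,\Pi,\Theta)$-Fleming–Viot process

Let $\mathbb K$ be a compact Polish space. A population is a pair $(N,\rho)\in E:=[0,\infty)\times\mathcal M_1(\mathbb K)$, and we write $\sigma=N\rho$. Events are points $z=(z_d,z_b)$ of $\mathcal Z=([0,1]\times[0,\infty))\setminus\{(0,0),(1,0)\}$, and $z_b$ is called the *litter*. At size $x$, the new size and the impact of $z$ are
$$x'=(1-z_d)x+z_b,\qquad \bar z=z_b/x'\qquad(0/0:=0).$$

**Definition 2.1 (Characteristics).** A characteristic consists of $\gamma=(\gamma_d,\gamma_b)\ge0$ and a measure $\Pi$ on $\mathcal Z$ with $\int1\wedge|z|\,d\Pi<\infty$. Put
$$D=\gamma_d+\int z_d\,d\Pi,\qquad B=\gamma_b+\int z_b\,d\Pi\in[0,\infty].$$
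The class $\mathfrak C$ of [KW23] is given by $B=D$. With $\Pi_b$ the second marginal of $\Pi$, the *litter law at threshold* $\varepsilon$ is
$$m=\frac{\gamma_b\delta_0+y1_{y\le\varepsilon}\Pi_b(dy)}{b},\qquad b=\gamma_b+\int_{z_b\le\varepsilon}z_b\,d\Pi .$$
If $b=0$ we set $m=\delta_0$. The mean of $m$ is denoted by $\bar m$.

Random masses $s_i\ge0$ with $\sum s_i\le1$ define a *resampling operator* $T$. This Markov operator replaces $\rho$ by $(1-\sum s_i)\rho+\sum s_i\delta_{\kappa_i}$, with $\kappa_i$ i.i.d. of law $\rho$. We put $p(T)=\mathbb E\sum s_i^2$ and $q(T)=1-p(T)$. A single mass $u$ gives $T_u$, and we write $I=T_0$ and $S=T_1$.

For $f\in C(\mathbb K^k)$ and a partition $\pi$ of $\{1,\dots,k\}$, let $\Phi_\pi(\rho)$ be the mean of $f$ when each block receives one independent type from $\rho$. Then $T\Phi_\pi=\sum_{\pi'}T(\pi',\pi)\Phi_{\pi'}$, where $T(\pi',\pi)$ is the probability that Kingman's paintbox merges $\pi$ into $\pi'$. We identify operators with these matrices, and convergence is entrywise for every $k$. Resampling operators are closed under products, mixtures and limits. In a product, the left factor acts first on the population.

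The $\Lambda$-Fleming–Viot generator is $G_\Lambda=\int u^{-2}(T_u-I)\Lambda(du)$, with the integrand extended continuously to $u=0$. Continuous semigroups $e^{tG}$ of resampling operators define the $\Xi$-Fleming–Viot processes [Sch00, BBM+09].

**Definition 2.2 (Regrowth and crashes).** Let $\mathfrak M=\mathcal M_1([0,\infty])$. For $m\in\mathfrak M$ with bounded support, run the model of [KW23] from size $1$ without deaths, with $\gamma_b=m(\{0\})$ and $\Pi_b(dy)=y^{-1}m(dy)$ on $(0,\infty)$. Let $R_m$ be the operator taking $\rho_0$ to $\lim_{t\to\infty}\rho_t$. By Lemma 3.2, $m\mapsto R_m$ extends continuously to $\mathfrak M$.

The *dilation* $m^{[x]}$ is the image of $m$ under $y\mapsto y/x$. We put $R_m(x)=R_{m^{[x]}}$ and $R_m(0)=R_m(0+)$. A *crash* $(v,m)\in[0,1]\times\mathfrak M$ at size $x$ sets the size to $0$ and applies
$$C_{v,m}(x)=T_{v/x_v}R_m(x_v),\qquad x_v=(1-v)x+v .$$

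**Definition 2.3 (The process).** Let $\Theta$ be a finite measure on $[0,1]\times\mathfrak M$. For $F(x,\rho)=f(x,\rho(g_1),\dots,\rho(g_j))$ with $f\in C_b^2$ and $g_i\in C(\mathbb K)$, set
$$\begin{aligned}\mathcal LF(x,\rho)={}&(\gamma_b-\gamma_dx)\partial_xF(x,\rho)+\int[T_{\bar z}F(x',\rho)-F(x,\rho)]\,\Pi(dz)\\&+\int[C_{v,m}(x)F(0,\rho)-F(x,\rho)]\,\Theta(dv,dm).\end{aligned}\tag{2.1}$$
A $(\gamma,\Pi,\Theta)$-Fleming–Viot process is a càdlàg $E$-valued process $X$ for which all $F(X_t)-\int_0^t\mathcal LF(X_s)ds$ are well-defined local martingales. If $\Pi(z_b>0)=\infty$, we read $\bar z=0$ at $x=0$. This convention is immaterial, because $N$ then spends no time at $0$.

### 2.2 Main results

**Well-posedness.**

**Theorem 2.4.**

1. For every initial state $(x,\rho_0)\in E$, the martingale problem has at most one solution. Any solution is strong Markov and quasi-left continuous. A solution exists if and only if at least one of the following holds:
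   - (a) $\gamma_b>0$;
   - (b) $\Pi(z_b>0)<\infty$;
   - (c) $x>0$ and $\Theta$ is carried by $\{v=1\}\cup\{m=\delta_\infty\}$;
   - (d) $\rho_0$ is a Dirac measure.
2. Let $\Theta=0$ and $\gamma\in\mathbb R^2$, and assume only $\int1\wedge|z|^2d\Pi<\infty$. Subtract $1_{|z|\le1}(z_b-z_dx)\partial_xF$ from the first integrand in (2.1). Then the problem is well-posed from every $x>0$, up to the extinction time $\lim_{\epsilon\downarrow0}\inf\{t:N_t\le\epsilon\}$.

The well-posedness theorem of [KW23] is the case $\Theta=0$, $x>0$, $B=D$ of part 1. Part 2 includes every $\Lambda$-Fleming–Viot process with $\Lambda(\{0\})=0$. In each part, the condition on $\Pi$ is necessary for the integral to converge absolutely, as one sees by testing functions of the size at $x=1$ and $x=2$.

**Limits with bounded rates.** From now on, $(\gamma^n,\Pi^n)$ are characteristics with $B_n\le KD_n$ for a constant $K$. Every sequence in $\mathfrak C$ qualifies. The processes $(N^n,\rho^n)$ have no crashes, and their initial states converge to $(x_0,\rho_0)$ with $x_0>0$. Along a subsequence, $D_n$ is bounded or tends to infinity.

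Suppose $D_n$ is bounded. The subordinators with characteristics $(\gamma^n,\Pi^n)$ then have bounded means, so they converge along a subsequence. Thus there are a characteristic $(\gamma,\Pi)$ and $\vartheta\ge0$ such that
$$\gamma^n\cdot\nabla g(0)+\int g\,d\Pi^n\to\gamma\cdot\nabla g(0)+\int g\,d\Pi+\vartheta g(1,0)\tag{2.2}$$
for all $g\in C_b^2$ with $g(0)=0$.

If $\gamma_b=0$, put $\Theta=\vartheta\delta_{(1,\delta_\infty)}$. If $\gamma_b>0$, write $a(z)=1-z_d+z_b$ and choose thresholds $\varepsilon_n\downarrow0$ so slowly that $b_n\to\gamma_b$ and $\Pi^n(a\le\varepsilon_n)\to\vartheta$. Let $m_n$ be the litter law at threshold $\varepsilon_n$. Let $\Theta_n$ be the image of $\Pi^n|_{\{a\le\varepsilon_n\}}$ under $z\mapsto(z_b/a,\,m_n^{[a]})$. By compactness, $\Theta_n\to\Theta$ along a further subsequence.

**Definition 2.5.** Two laws in $\mathfrak M$ are *compatible* if one is a dilation of the other, or if they can be named $m,m'$ so that $m([0,\infty))\le m'(\{0\})$. A measure on $[0,1]\times\mathfrak M$ is *chained* if it is carried by $[0,1]\times\mathcal C$ for a set $\mathcal C$ of pairwise compatible laws.

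**Theorem 2.6.** Along this subsequence, $\sigma^n$ converges in the Skorokhod topology to $N\rho$, where $(N,\rho)$ is the $(\gamma,\Pi,\Theta)$-Fleming–Viot process.

A triple arises in this way from $\mathfrak C$ if and only if $B\le D+|\Theta|$ and one of the following holds, where $|\Theta|$ denotes total mass:

- $\gamma_b>0$ and $\Theta$ is chained;
- $\gamma_b=0$ and $\Theta$ is a multiple of $\delta_{(1,\delta_\infty)}$.

The closedness theorem of [KW23] is the case $\vartheta=0$, $B=D$.

**Limits with diverging rates.** Suppose $D_n\to\infty$. The invariant law $\mu_n$ of $N^n$ has mean at most $K$, so we may assume $\mu_n\to\mu$. Now let $m_n$ be the litter law at threshold $1$, and define
$$G_n=\iint(T_{\bar z}-I)R_{m_n}(x')\,\Pi^n(dz)\mu_n(dx),\qquad h_n=\iiint\frac{\bar z^2x'}{x'+y}\,m_n(dy)\Pi^n(dz)\mu_n(dx).$$

**Theorem 2.7.** If $\mu=\delta_0$, then $\sigma^n_t\to0$ for every $t>0$. Otherwise the following hold in the sense of finite-dimensional distributions on $(0,\infty)$.

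1. If $h_n\to\infty$, then $\rho^n$ converges to the constant process $\delta_\kappa$, where $\kappa\sim\rho_0$.
2. If $h_n$ is bounded, then $(G_n)$ is relatively compact. If $G_n\to G$, then $\rho^n$ converges to the $\Xi$-Fleming–Viot process with generator $G$.

In both cases the sizes $N^n_t$ converge jointly with $\rho^n$ to i.i.d. variables of law $\mu$, independent of the type process. For nonatomic $\rho_0$, the sequence $\rho^n$ converges if and only if $h_n\to\infty$ or $G_n$ converges.

**Theorem 2.8.** The generators arising in Theorem 2.7 are exactly
$$G=G_\Lambda+\int(T_uR_m-I)\,\Theta(du,dm),\tag{2.3}$$
where $\Lambda$ is finite and $\Theta$ is a chained, possibly infinite, measure with $\int p(T_uR_m)\,d\Theta<\infty$. Each of them arises from a sequence in $\mathfrak C$ with $\mu=\delta_1$.

When the limit has no crashes, the criterion involves only $\mu$.

**Corollary 2.9.** Suppose $D_n\to\infty$, $\mu\ne\delta_0$, and $\Pi^n(a<\epsilon)\to0$ for some $\epsilon\in(0,1)$. Let $\Lambda_n$ be the image of $\bar z^2\,\Pi^n(dz)\mu(dx)$ under $\bar z$. If $\Lambda_n\to\Lambda$ weakly, then $\rho^n$ converges in the Skorokhod topology to the $\Lambda$-Fleming–Viot process. For nonatomic $\rho_0$ the converse holds.

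### 2.3 Discussion

Formula (3.5) below shows that $R_m$ has Poisson–Dirichlet masses $PD(0,\theta)$ for $m=\delta_{1/\theta}$, and $PD(\alpha,0)$ for $m=\alpha\delta_0+(1-\alpha)\delta_\infty$. The duals of the corresponding coalescents [Sag03, Möh10] are therefore limits of $\mathfrak C$, although every event has a single parent.

A heuristic in [KW23, Section 2.3] suggests that a diffusion requires the size to concentrate. For the type distribution this is not so. Take
$$\gamma^n=(0,n),\qquad\Pi^n=4n\,\delta_{(1/2,0)}+n^2\delta_{(0,1/n)},$$
which lies in $\mathfrak C$. Here $\mu$ is the nondegenerate invariant law of the generator $2f'(x)+4(f(x/2)-f(x))$. Testing with $\log x$ and $1/x$ gives $\int x^{-2}d\mu=4\log2$. By Corollary 2.9, $\rho^n$ converges to the Wright–Fisher diffusion run at speed $4\log2$.

We do not determine which pairs $(\mu,G)$ occur together, nor the type distribution of a population whose mass vanishes.

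## 3 The population size process and regrowth

There are no crashes in this section. Let $\xi=\{(t_i,z^i)\}$ be a Poisson point process with intensity $dt\otimes\Pi$. The size solves
$$dN_t=(\gamma_b-\gamma_dN_t)dt+\int(z_b-z_dN_{t-})\,\xi(dt,dz).\tag{3.1}$$
Thus $N_t=A_tN_0+N^0_t$, where $N^0$ is the solution from $0$ and $A_t=e^{-\gamma_dt}\prod_{t_i\le t}(1-z^i_d)$ has mean $e^{-Dt}$. This has three consequences.

- Two solutions driven by the same noise stay ordered, and the ratio of the larger to the smaller does not increase.
- Once positive, $N$ is bounded away from zero on compact intervals. Indeed, the $z_d^i$ are locally summable and the event $(1,0)$ is excluded.
- If $D>0$ and $0<B<\infty$, contraction in $L^1$ gives a unique invariant law. It lives on $(0,\infty)$ and has mean $B/D$.

### 3.1 Products of resampling operators

Fix $k$ and use the $\ell^1$ operator norm. Constants $c$ may depend on $k$. The functional $q$ is multiplicative, and $TS=ST=S$. For resampling operators,
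$$\|T-I\|\le cp(T),\qquad\|T-S\|\le cq(T),\qquad\|T(U-V)T'\|\le c\,q(T)q(T')\|U-V\|.\tag{3.2}$$
The first two are union bounds over pairs. The third follows from $T(U-V)T'=(T-S)(U-V)(T'-S)$.

Let $u_i$ be the impact at time $t_i$. Let $M_{s,t}$ be the time-ordered product of the $T_{u_i}$ with $s<t_i\le t$, and put $M_t=M_{0,t}$.

**Lemma 3.1.** Countable ordered products of operators $T_u$ exist as limits of finite subproducts. If $M=\prod T_{u_i}$ and $\tilde M=\prod T_{\tilde u_i}$ with $u_i\ge\tilde u_i$, then
$$\|M-\tilde M\|\le c\,(q(\tilde M)-q(M)).$$
If they come from solutions of (3.1) with $N\le\tilde N\le\lambda N$, then $q(M)\ge q(\tilde M)^{\lambda^2}$ and $\|M-\tilde M\|\le c(\lambda^2-1)$.

*Proof.* The entries of $T_u-I$ are polynomials divisible by $u^2$, so $\|T_u-T_{\tilde u}\|\le c(u^2-\tilde u^2)$. For finite products, replace one factor at a time and use (3.2). The resulting bounds telescope. Taking some $\tilde u_i=0$ shows that finite subproducts form a Cauchy net, and the inequality passes to the limit.

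For the last claim, the odds $r=u/(1-u)=z_b/((1-z_d)N_{t-})$ of the two solutions differ by a factor of at most $\lambda$. Hence $-\log(1-u^2)=\log(1+r^2/(1+2r))$ differs by a factor of at most $\lambda^2$. Finally, $q-q^{\lambda^2}\le\lambda^2-1$ on $[0,1]$. ∎

When $\sum_{t_i\le t}u_i^2<\infty$, telescoping gives
$$M_t-I=\sum_{t_i\le t}(T_{u_i}-I)M_{t_i,t}.\tag{3.3}$$
Given $\xi$, the type process is Markov with
$$\mathbb E[\Phi_\pi(\rho_t)\mid\xi,\mathcal F_s]=M_{s,t}\Phi_\pi(\rho_s).\tag{3.4}$$
This is proved in Section 6. For $\Theta=0$ and $N_0>0$, that proof does not use the next two lemmas.

### 3.2 The regrowth operator

For $m\in\mathfrak M$, put $\phi(w)=\int y^{-1}(1-e^{-wy})\,m(dy)$. The integrand is read as $w$ at $y=0$ and as $0$ at $y=\infty$. Define $\chi_1=1$ and $\chi_{r+1}=r\chi_r-(\phi\chi_r)'$.

**Lemma 3.2.** The map $m\mapsto R_m$ extends continuously to $\mathfrak M$. Under $R_m$, a given partition of $\{1,\dots,k\}$ with block sizes $k_1,\dots,k_j$ has probability
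$$\frac1{(k-1)!}\int_0^\infty e^{-w}\phi(w)^{j-1}\prod_{i=1}^j\chi_{k_i}(w)\,dw.\tag{3.5}$$
In particular, $q(R_m(x))=\int\frac x{x+y}m(dy)$. The probability of two or more non-singleton blocks is at most $c\,p(R_m)^2$.

*Proof.* First let $m$ have bounded support. We use the standard time change [BBC+05] and martingale limit [Gre74, DL14]. Multiplying all rates by $N$ turns $\sigma$ into a measure-valued branching process $X$ with
$$\mathbb Ee^{-X_t(f)}=e^{-\rho_0(\psi_t\circ f)},\qquad\partial_t\psi_t=\phi(\psi_t),\qquad\psi_0(\lambda)=\lambda .$$
The martingale $e^{-t}X_t$ is bounded in $L^2$. Its limit $W$ satisfies $\mathbb Ee^{-W(f)}=e^{-\rho_0(g\circ f)}$, where $g'(0)=1$ and $g(e^t\lambda)=\psi_t(g(\lambda))$. Hence $\lambda g'(\lambda)=\phi(g(\lambda))$ and $g(\infty)=\infty$. So $W\ne0$ almost surely, and $\rho_\infty=W/W(1)$.

As in [Pit03], write $W(1)^{-k}$ as a gamma integral and differentiate the Laplace functional. The partition probability becomes
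$$\frac1{(k-1)!}\int_0^\infty\lambda^{k-1}e^{-g(\lambda)}\prod_i|g^{(k_i)}(\lambda)|\,d\lambda .$$
By induction, $\lambda^r|g^{(r)}(\lambda)|=(\phi\chi_r)(g(\lambda))$. The substitution $w=g(\lambda)$ gives (3.5), and the case $k=j=2$ gives the formula for $q$.

Again by induction, $\chi_r$ for $r\ge2$ is a polynomial without constant term in $1-\phi'$ and the $\phi^{i-1}\phi^{(i)}$, $i\ge2$. For $w>0$, each of these variables is continuous in $m\in\mathfrak M$. Since $\phi(w)\le w$, each is bounded in modulus by
$$c\int(1\wedge wy)\,m(dy)\le c(1+w)\int\frac y{1+y}\,m(dy).$$
Dominated convergence gives the continuous extension. The last integral equals $p(R_m)$, which proves the final claim. ∎

### 3.3 Recovery from small sizes

Fix a threshold $\varepsilon$, with $b$ and $m$ as in Definition 2.1, and let $J=\Pi(z_b>\varepsilon)$. Write
$$R(x)=R_m(x),\qquad Q(x)=q(R(x)),\qquad Y_t=q(M_t)Q(N_t).$$

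**Lemma 3.3.** Let $N_0=x>0$.

1. $Y_t$ is a supermartingale, and $e^{(2D+J)t}Y_t$ is a submartingale.
2. Let $l>0$ satisfy $l\ge2\bar m$ and $\theta:=l(2D+J)/b\le1/20$. Let $\tau$ be the first time at which $N\ge l$ or a litter exceeds $\varepsilon$. Let $\Gamma$ be the event that such a litter occurs at $\tau$. Then
$$\mathbb E\tau\le\frac{2(l+\varepsilon)}b,\qquad\mathbb E\int_0^\tau Y_sds\le\frac{20l}bQ(x),\qquad\mathbb E[Y_\tau;\Gamma]\le20\theta Q(x),$$
and
$$\|\mathbb E[M_\tau R(N_\tau)]-R(x)\|\le c\,\theta\,Q(x).\tag{3.6}$$

*Proof.* The drift of $q(M_t)f(N_t)$ is $q(M_t)\mathcal Af(N_t)$, where
$$\mathcal Af(x)=(\gamma_b-\gamma_dx)f'(x)+\int[(1-\bar z^2)f(x')-f(x)]\,\Pi(dz).$$
Put
$$e_r(x)=\frac x{x+r},\quad H_r(x,y)=\frac{x(x+2y)}{(x+y)(x+y+r)},\quad\Delta_x(y,r)=\frac{x(r-y)}{(x+y)(x+r)(x+y+r)}.$$
Direct computation gives
$$(1-\bar z^2)e_r(x')=H_r((1-z_d)x,z_b),\quad H_r(x,y)-e_r(x)=y\Delta_x(y,r),\quad e_r'(x)=\Delta_x(0,r).$$
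As functions of $x$, $H_r$ increases and $H_r/x$ decreases. Also $H_r\le2e_r$ and $0\le xe_r'\le e_r$. In particular,
$$0\le H_r(x,y)-H_r((1-z_d)x,y)\le2z_de_r(x).$$
Splitting the integral at $z_b=\varepsilon$ therefore yields
$$\mathcal Ae_r(x)=b\int\Delta_x(y,r)\,m(dy)-d_r(x),\qquad d_r\le(2D+J)e_r,\tag{3.7}$$
with $d_r\ge0$ if $r\le\varepsilon$. Now integrate against $m(dr)$. The first term vanishes because $\Delta_x$ is antisymmetric. Thus $-(2D+J)Q\le\mathcal AQ\le0$, which proves part 1.

For part 2 we may assume $x<l$. With the events of litter above $\varepsilon$ suppressed, the size has drift at least $b-Dl\ge b/2$ below $l$ and overshoots $l$ by at most $\varepsilon$. This bounds $\mathbb E\tau$.

Next, write $(x+l)\Delta_x(y,l)=e_y(x)\cdot\frac{l-y}{x+y+l}$. Both factors are decreasing and convex in $y$. Chebyshev's association inequality and Jensen's inequality give, for $x\le l$,
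$$\int\Delta_x(y,l)\,m(dy)\ge\frac{Q(x)}{x+l}\cdot\frac{l-\bar m}{x+l+\bar m}\ge\frac{Q(x)}{10l}.$$
Jensen's inequality also gives $e_l\le Q$. By (3.7), $\mathcal Ae_l\ge bQ/(20l)$ on $(0,l]$. Therefore
$$\frac b{20l}\,\mathbb E\int_0^\tau Y_sds\le\mathbb E[q(M_\tau)e_l(N_\tau)]\le\mathbb EY_\tau\le Q(x).$$
Together with $\mathcal AQ\ge-(2D+J)Q$, this gives $Q(x)-\mathbb EY_\tau\le20\theta Q(x)$. On $\Gamma$ we have $Y_\tau\le Y_{\tau-}$, and $\mathbb E[Y_{\tau-};\Gamma]=J\,\mathbb E\int_0^\tau Y_sds\le20\theta Q(x)$.

To prove (3.6), suppress the event at time $\tau$ on $\Gamma$. By (3.2), this changes $\mathbb E[M_\tau R(N_\tau)]$ by at most $c\theta Q(x)$, and it does not decrease $Y_\tau$. After $\tau$, continue forever with only the birth drift and the litters of size at most $\varepsilon$. Compare this with the process that uses only these births from time $0$ on.

The second process is larger, so its impacts are smaller, and its full product has mean $R(x)$. By Lemma 3.1, the means of the two full products differ by at most $c(Q(x)-\mathbb EY_\tau)$. ∎

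## 4 The closure for bounded rates

Under (2.2), the size processes converge jointly with their driving subordinators, by the stability of Lipschitz stochastic equations [KP91, Theorem 5.4]. The family $\sigma^n$ is tight by Aldous' criterion. Indeed, its variation on an interval is at most $1+\sup N^n$ times the increment of the subordinator.

**Lemma 4.1.** Suppose $\vartheta=0$. For $\varphi\in C_b$, put $V^n_t(x)=\mathbb E_x[\varphi(N^n_t)M^n_t]$, and define $V_t(x)$ in the same way from $(\gamma,\Pi)$.

1. $V^n\to V$ locally uniformly in $(t,x)\in(0,\infty)^2$.
2. If $\gamma_b>0$, $t>0$ and $0<x_n\to0$, then $V^n_t(x_n)-R_{m_n}(x_n)V_t(0)\to0$.

*Proof.* Let $(t_n,x_n)\to(t,x)\in(0,\infty)^2$, and use Skorokhod's representation. The sizes are then bounded away from zero. For all but countably many $\varepsilon$, the finitely many impacts with litter above $\varepsilon$ converge. The squares of the other impacts sum to at most $\varepsilon/\inf(N^n)^2$ times the total mass born. Part 1 follows from (3.2).

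For part 2, note first that $V$ is continuous at $(t,0)$. As $x\downarrow0$, the impacts increase to those of $N^0$, and these are square summable by Section 6. So Lemma 3.1 applies.

Since $\varepsilon\Pi(z_b\ge\varepsilon)\to0$, we can fix $\varepsilon$ and $l$ so that $l$, $\varepsilon/l$ and $\limsup_n\theta_n$ are arbitrarily small. Apply Lemma 3.3 with this threshold. Then $\mathbb E\tau=O(l)$ and $\mathbb P(\Gamma)=J_n\mathbb E\tau\le3\theta_n$. Off $\Gamma$, we have $N^n_\tau\in[l,2l]$ and $\|R(N^n_\tau)-I\|\le c\varepsilon/l$.

By the Markov property at $\tau$, part 1 and the continuity of $V$, the matrix $V^n_t(x_n)$ is close to $\mathbb E[M^n_\tau]V_t(0)$. By (3.6), it is close to $R(x_n)V_t(0)$. Finally, the litter laws at thresholds $\varepsilon$ and $\varepsilon_n$ differ in total variation by $O(\int_{z_b\le\varepsilon}z_b\,d\Pi)+o(1)$. Dilations preserve this distance, and $m\mapsto R_m$ is uniformly continuous. ∎

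**Lemma 4.2.** Limits of dilations of one sequence in $\mathfrak M$ are pairwise compatible. Conversely, let $m^1,\dots,m^j$ be pairwise compatible. Then there are $m_n$ with supports shrinking to $\{0\}$, and $a^i_n\to0$, such that $m_n^{[a_n^i]}\to m^i$ for every $i$.

*Proof.* Let $m_n^{[a_n]}\to m$ and $m_n^{[a_n']}\to m'$. We may assume that $a_n'/a_n$ converges in $[1,\infty]$. If the limit is finite, $m'$ is a dilation of $m$. Otherwise the portmanteau theorem gives $m([0,L))\le m'([0,1/L])$ for every $L$.

For the converse, keep one law from each dilation class. Order the intervals $[m^i(\{0\}),m^i([0,\infty))]$ so that each lies weakly to the left of the next. Let $F_i$ be the quantile function of $m^i$, and put $F^{(n)}=\sum_in^{2i}(F_i\wedge n)$.

Then $n^{-2i}F^{(n)}\to F_i$ almost everywhere. Earlier terms contribute $O(1/n)$, and later terms are nonzero only where $F_i=\infty$. Take $m_n$ to be the law of $n^{-2j-3}F^{(n)}$ under Lebesgue measure on $(0,1)$, and $a^i_n=n^{2i-2j-3}$. ∎

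*Proof of Theorem 2.6.* The events with $a\le\varepsilon_n$ form a Poisson process whose rate tends to $\vartheta$. The remaining characteristics satisfy (2.2) with $\vartheta=0$.

Let $\gamma_b>0$. Couple the times and marks of these events so that they converge, and condition on them. At size $x$, such an event has impact $v/x_v$, where $v=z_b/a$, and it leaves size $ax_v$. Moreover $R_{m_n}(ax_v)=R_{m_n^{[a]}}(x_v)$, which converges to $R_m(x_v)$. Removing these events changes the litter law by $o(1)$ in total variation, and the limiting size is positive just before each crash. Applying Lemma 4.1 successively between crash times and observation times gives convergence of the finite-dimensional distributions.

Let $\gamma_b=0$. Lemma 4.1(1) applies up to the first crash time $\zeta$. If $\Pi(z_b>0)=0$, the limiting size stays at zero afterwards, and we are done.

Otherwise, fix a threshold $\varepsilon$, not an atom of $\Pi_b$, with $\Pi(0<z_b<\varepsilon)>0$. The litter laws converge to a law with no atom at $0$, so $Q_n(x_n)\to0$ whenever $x_n\to0$. Since $Q_n(x)\ge x/(x+\varepsilon)$, Lemma 3.3(1) gives $q(M^n_{\zeta,t})\to0$ in probability on $\{t>\zeta,\,N_t>0\}$. So at the first observation time after $\zeta$ with positive limiting size, $\rho^n$ is asymptotically $\delta_\kappa$ with $\kappa\sim\rho_{\zeta-}$. Being a martingale given $\xi$, it keeps this value. This is the asserted limit.

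For sequences in $\mathfrak C$, Fatou's lemma gives $B\le\lim D_n=D+|\Theta|$. Lemma 4.2 shows that $\Theta$ is chained.

Conversely, take an admissible triple with $\gamma_b>0$. Approximate $\Theta$ by finitely supported chained measures and apply Lemma 4.2. A diagonal argument gives $m_n$, and finite measures on pairs $(v,a)$, whose images under $(v,a)\mapsto(v,m_n^{[a]})$ tend to $\Theta$. Both the values of $a$ and the supports of $m_n$ shrink to $0$. Add the events $(1-a+av,\,av)$ at these rates, and replace the drift $\gamma_b$ by births of total mass rate $\gamma_b$ with litter law $m_n$. If $\gamma_b=0$, just add the event $(1,1/n)$ at rate $|\Theta|$.

In both cases $B_n\to B$ and $D_n\to D+|\Theta|$. Restore the balance by adding $o(1)$ to $\gamma_d$, or by adding the event $(0,n)$ at rate $O(1/n)$. Neither changes the limit. ∎

## 5 Relation to $\Xi$-Fleming–Viot processes

In this section $D_n\to\infty$, the threshold is $1$, and we often drop the index $n$. Bars denote the stationary solution driven by the same noise. Put $\delta_n=D_n^{-1/2}$.

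Two solutions whose initial values have mean at most $D_n^2$ differ by $o(1)$ in $L^1$ after time $\delta_n$. Hence the sizes at distinct positive times are asymptotically i.i.d. with law $\mu$. This settles the case $\mu=\delta_0$, which we exclude from now on.

### 5.1 The convergence criterion

**Lemma 5.1.** Let $\beta_n=\int1\wedge z_b^2\,d\Pi^n$. Then $h_n\ge c\beta_n$ for some $c>0$. If $\beta_n\to\infty$, then $M_t\to S$ in probability for every $t>0$. If $\beta_n$ is bounded, then
$$J_n=O(1),\qquad b_n\asymp D_n,\qquad\bar m_n=O(1/D_n),\qquad\mu(\{0\})=0 .$$

*Proof.* For $x\le L$ we have $\bar z^2Q(x')\ge z_b^2/(x'(x'+1))\ge c_L(1\wedge z_b^2)$. This gives the first claim. It also bounds the compensator of $\sum_{t_i\le t}u_i^2$ from below by $c_L\beta_n\mathrm{Leb}\{s\le t:N_s\le L\}$. Since $\mathbb EN_s$ is bounded, the compensator diverges in probability when $\beta_n\to\infty$. So does the sum, because its jumps are bounded. This gives $M_t\to S$.

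Now let $\beta_n$ be bounded. Clearly $J_n\le\beta_n$, $b_n\bar m_n\le\beta_n$ and $b_n\le KD_n$. With probability tending to one, no litter exceeds $1$ before time $\delta_n$. The other births contribute a mean of at most $b_n/D_n$ to $N_{\delta_n}$. Since $\mu\neq\delta_0$, it follows that $\liminf b_n/D_n>0$.

The mass of these births on $[0,r/D_n]$ has mean $rb_n/D_n$ and vanishing variance. Also $\mathbb P(A_{r/D_n}<1/2)\le2r$. Hence $\mu(\{0\})\le2r$ for every $r>0$. ∎

Define $P_t(x)=\mathbb E_x[M_tR(N_t)]$ and $\bar P_t=\int P_t\,d\mu_n$. Multiply (3.3) by $R(N_t)$ and apply the compensation formula under stationarity. This gives
$$\bar P_t-\bar P_0=\int_0^t\!\iint(T_{\bar z}-I)P_s(x')\,\Pi^n(dz)\mu_n(dx)\,ds\tag{5.1}$$
and, in particular,
$$q(\bar P_0)-q(\bar P_t)=\int_0^t\!\iint\bar z^2q(P_s(x'))\,\Pi^n(dz)\mu_n(dx)\,ds.\tag{5.2}$$
The sums converge absolutely by (3.2), since $\sum_iu_i^2q(M_{t_i,t})\le1$.

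By Lemma 3.3(1), $q(P_s(x))$ decreases in $s$ and lies between $e^{-(2D+J)s}Q(x)$ and $Q(x)$. Hence $h_n<\infty$. Moreover $\|G_n\|\le ch_n$ by (3.2), and $-h_n$ is an entry of $G_n$ for $k=2$.

**Lemma 5.2.** Suppose that $\beta_n$ is bounded and that $\liminf\mathbb Eq(\bar M_{t_0})>0$ for some $t_0>0$. Then
$$\sup_{t\ge\delta_n}\ \sup_{0<x\le D_n^2}\frac{\|P_t(x)-R(x)\bar P_t\|}{Q(x)}\to0 .\tag{5.3}$$
Moreover, for fixed $t>0$ and uniformly in $s\le t$ and $x>0$,
$$q(P_s(x))\ge(q(\bar P_t)-o(1))\,Q(x).\tag{5.4}$$

*Proof.* *Step 1: short intervals.* Restart the size from an independent sample of $\mu_n$, a time $\delta_n$ before a given interval. Since $\mu(\{0\})=0$, the ratio of the two sizes at the start of the interval tends to $1$. By Lemma 3.1, the product over the interval changes by $o(1)$ in probability.

Apply this to $j$ equally spaced intervals of length $r_n\to0$ inside $(0,t_0)$. We obtain $\mathbb Eq(\bar M_{t_0})\le(\mathbb Eq(\bar M_{r_n}))^j+o(1)$. As $j$ is arbitrary, $\bar M_{r_n}\to I$ in probability.

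*Step 2: moderate sizes.* Fix $l>0$ and let $l\le x\le D_n^2$. Then $N\ge\bar N/\lambda$, where $\lambda=1\vee(\bar N_0/l)$ is tight. Lemma 3.1 and Step 1 give $M_{\delta_n}\to I$, and after time $\delta_n$ the ratio $N/\bar N$ tends to $1$. Thus $M_t-\bar M_t\to0$ in probability, uniformly in $t$ and $x$.

Likewise $R(N_t)\to I$ and $R(\bar N_t)\to I$, because $1-Q(x)\le\bar m_n/x$. Using Step 1 once more,
$$P_{t-r}(x)=\bar P_t+o(1)\quad\text{uniformly in }0\le r\le\delta_n\le t,\ \ l\le x\le D_n^2.\tag{5.5}$$
This remains true with $l=l_n\to0$ sufficiently slowly, and we arrange that $\bar m_n/l_n\to0$. Hence (5.3) holds for $x\ge l_n$.

*Step 3: small sizes.* For $x<l_n$, use Lemma 3.3(2) with $l=l_n$, so that $\theta\to0$. With $\tau'=\tau\wedge\delta_n$,
$$P_t(x)=\mathbb E[M_{\tau'}P_{t-\tau'}(N_{\tau'})].$$
We compare the integrand with $M_\tau R(N_\tau)\bar P_t$. On $\{\tau\le\delta_n\}\setminus\Gamma$, the difference is $o(1)Y_\tau$, by (5.5) and (3.2). Elsewhere it is at most $c(Y_{\tau'}+Y_\tau)$, by comparing both operators with $S$.

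We have $\mathbb E[Y_\tau;\Gamma]\le20\theta Q(x)$. Since $Y_s1_{\tau>s}$ is a supermartingale,
$$\mathbb E[Y_\tau;\tau>\delta_n]\le\mathbb E[Y_{\delta_n};\tau>\delta_n]\le\frac1{\delta_n}\mathbb E\int_0^\tau Y_sds=o(1)Q(x).$$
Now (3.6) gives (5.3). Finally, (5.4) follows because $q(P_s(x))$ decreases in $s$ and increases in $x$. ∎

*Proof of Theorem 2.7.* Under the hypotheses of Lemma 5.2, $\bar P_t=\mathbb E\bar M_t+o(1)$. Then (5.2) and (5.4) give $1\ge t_0h_n(q(\bar P_{t_0})-o(1))$, so $h_n$ is bounded.

Suppose $h_n\to\infty$. Then no subsequence satisfies these hypotheses. Along subsequences with bounded $\beta_n$, we therefore have $\mathbb Eq(\bar M_t)\to0$ for every $t>0$. Comparing the two solutions on $(t/2,t]$ gives $M_t\to S$. Lemma 5.1 gives the same conclusion when $\beta_n\to\infty$. By (3.4), this proves part 1.

Suppose $h_n$ is bounded. Then so is $\beta_n$, and $\bar P_0\to I$. By (5.2), $q(\bar P_t)\ge1-h_nt-o(1)$, so Lemma 5.2 applies. Insert (5.3) into (5.1). Times $s<\delta_n$ contribute $O(h_n\delta_n)$. Events with $x'>D_n^2$ have $\bar z\le z_b/D_n^2$ and contribute $O(B_n/D_n^2)$. Thus
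$$\bar P_t=I+G_n\int_0^t\bar P_s\,ds+o(1)$$
locally uniformly in $t$. Gronwall's lemma gives $\bar P_t=e^{tG_n}+o(1)$.

Let $0=s_0<\dots<s_j$. By Steps 1 and 2 above, $M_{s_{i-1},s_i}$ is approximated by a function of the noise on $(s_{i-1},s_i-\delta_n]$ and an independent initial size. Similarly, $N_{s_i}$ is approximated by a function of the noise on $(s_i-\delta_n,s_i]$. So all these variables are asymptotically independent. By (3.4), mixed moments of $\rho$ are multilinear in the $M_{s_{i-1},s_i}$. This proves part 2.

For nonatomic $\rho_0$, the atom sizes of $\rho_t$ determine $e^{tG}$, and $e^{tG}\ne S$. The last assertion follows by passing to subsequences. ∎

### 5.2 The limiting generators

*Proof of Theorem 2.8.* Let $G_n\to G$ and $h_n\to h$. Let $\mathcal K_n$ be the closed convex cone generated by the matrices $T_uR_{m_n}(x)-I$, for $u\in[0,1]$ and $x>0$. Letting $x\to\infty$ shows that it contains $T_u-I$. We first prove
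$$\operatorname{dist}(G,\mathcal K_n)\to0.\tag{5.6}$$

Work under stationarity, and fix small $\eta,t>0$. An *episode* begins when $Q(N)\le1-\eta$ and ends when next $N\ge l_n$, with $l_n$ as in the proof of Lemma 5.2. Both endpoints belong to the episode. Let $t^*$ be the end of the episode containing $t$, or $t$ itself if there is none. Since $\mathbb P(t^*>t)\le\mu_n((0,l_n))\to0$, we have $\mathbb EM_{t^*}\to e^{tG}$.

Write $M_{t^*}=\prod U_i$, with one factor for each episode and one for each event outside the episodes. The factor $U_i$ ends at a stopping time $r_i$ with $Q(N_{r_i})\ge1-\eta$. By Lemma 3.3, $\mathbb E[q(M_{t,t^*})\mid\mathcal F_t]\ge(1-o(1))Q(N_t)$. Combining this with (5.4),
$$\mathbb E[p(M_{r_i,t^*})\mid\mathcal F_{r_i}]\le\eta':=\eta+ht+o(1).$$
Put $w=\mathbb E\sum p(U_i)$. The identity $M_{t^*}-I=\sum(U_i-I)M_{r_i,t^*}$ then gives
$$(1-\eta')w\le ht+o(1),\qquad\Big\|\mathbb EM_{t^*}-I-\mathbb E\sum(U_i-I)\Big\|\le c\eta'w .$$

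Consider an episode that starts at size $x$, reached by an event of impact $u$ (take $u=0$ if there is no event). By (3.6), its factor has conditional mean $T_uR(x)+o(1)$, and $p(T_uR(x))\ge\eta$. The expected number of episodes is therefore at most $2w/\eta$ for large $n$. It follows that $\mathbb E\sum(U_i-I)$ is within $o(1)$ of $\mathcal K_n$. Hence
$$\limsup_n\operatorname{dist}\big(t^{-1}(e^{tG}-I),\mathcal K_n\big)\le ch(\eta+ht),$$
and (5.6) follows on letting $\eta,t\to0$.

A diagonal argument in $k$ now gives finite measures $\nu_n$ with $\int(T_uR_m-I)\,d\nu_n\to G$, where $\nu_n$ charges only pairs $(u,m)$ with $m$ a dilation of $m_n$. The measures $p(T_uR_m)\,\nu_n$ have bounded mass, so they converge along a subsequence to some $\lambda$.

The continuous function $p(T_uR_m)$ vanishes only at $(0,\delta_0)$. Off this point, set $d\Theta=d\lambda/p(T_uR_m)$. By Lemma 4.2, $\Theta$ is chained.

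The remainder $G-\int(T_uR_m-I)\,d\Theta$ is the limit of the contributions from shrinking neighbourhoods of $(0,\delta_0)$. It is thus a consistent exchangeable system of nonnegative merger rates. By Lemma 3.2, simultaneous mergers have probability $O(p(T_uR_m)^2)$ under $T_uR_m$, so they have rate zero in the remainder. By [Pit99, Theorem 1], every such system is some $G_\Lambda$. This proves (2.3).

Conversely, the set of generators arising from $\mathfrak C$ with $\mu=\delta_1$ is closed, by a diagonal argument. We may therefore assume that $\Theta$ and $u^{-2}\Lambda(du)$ are finite. Let $\Pi$ be the image of the latter under $u\mapsto(u,u)$, and take $\gamma=(j,j)$.

As $j\to\infty$, the size tends to $1$ at each fixed positive time and just before each event or crash. At size $1$, events act by $T_u$ and crashes by $T_vR_m$. So the $(\gamma,\Pi,\Theta)$-process converges at fixed positive times to $(1,\rho)$, where $\rho$ has generator (2.3).

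Take $\mathbb K=[0,1]$ and $\rho_0$ uniform. By Theorem 2.6, a diagonal sequence in $\mathfrak C$ with $D_n\to\infty$ has the same limit at all positive rational times. Then $\mu=\delta_1$, and Theorem 2.7 gives $G_n\to G$. ∎

### 5.3 Limits without crashes

*Proof of Corollary 2.9.* Delete the events with $a<\epsilon$. Their rate vanishes, so no limit changes, including $\mu$, which is the limit law of $N_1$. Now $x'\ge\epsilon(x\wedge1)$. Either side of the asserted equivalence forces $\beta_n$ to be bounded, so we assume this.

Choose $l=c/D_n\ge2\bar m_n$ and put $f(x)=(x+l)^{-3}$. Treating $z_d\le1/2$ and $z_d>1/2$ separately gives $f(x')-f(x+z_b)\le cz_d(f(x)+1)$. For $y\le l$, we have $f(x+y)-f(x)\le-\frac3{16}yf(x)^{4/3}$. Since $m_n([0,l])\ge1/2$ and $b_n\asymp D_n$, there are $c_1,c_2>0$ with
$$\mathcal Lf\le D_n(c_1-c_2f^{4/3}).$$
Hence $\int(x+l)^{-4}d\mu_n$ is bounded. Moreover, from $\mu_n$ or from $N_0^n$,
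$$\mathbb P\Big(\inf_{s\le t}N_s\le\delta_n\Big)\le c\,\delta_n^3(1+D_nt)\to0.\tag{5.7}$$

We also have $\int\bar z^2d\Pi^n\le c(1+x^{-2})$. This bound is uniformly integrable for $\mu_n$ on $\{x>\delta_n\}$, and integrable for $\mu$. With (5.7), it gives $\mathbb Ep(\bar M_t)\le ct+o(1)$, so Lemma 5.2 applies.

Restrict the sum $\sum u_i^2q(M_{t_i,t})Q(N_t)\le1$ to events with $N_{t_i-}\le\delta_n$. Its mean vanishes by (5.7). By the compensation formula and (5.4), the region $\{x\le\delta_n\}$ thus contributes $o(1)$ to $h_n$, and hence to $G_n$. On its complement, $R(x')\to I$ uniformly.

The functions $x\mapsto\int(T_{\bar z}-I)\,d\Pi^n$ are equicontinuous on $(0,\infty)$, because $\|T_u-T_{\tilde u}\|\le c|u^2-\tilde u^2|$. We may therefore replace $\mu_n$ by $\mu$, and obtain $G_n=G_{\Lambda_n}+o(1)$. The matrices $G_{\Lambda_n}$ determine, and are determined by, the moments of $\Lambda_n$. Theorem 2.7 now gives the equivalence for finite-dimensional distributions.

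For tightness, let $\tau$ be a bounded stopping time. Then
$$\mathbb E(\rho_{\tau+r}(g)-\rho_\tau(g))^2\le\|g\|_\infty^2\,\mathbb Ep(M_{\tau,\tau+r})\le cr+o(1),$$
by (5.4) and (5.7). Aldous' criterion applies. ∎

## 6 Well-posedness of the martingale problem

We now prove Theorem 2.4. Let $\xi$ also contain the crashes. They act in (3.1) as the event $(1,0)$, and they contribute the factors $C_{v,m}(N_{t-})$ to $M_{s,t}$.

**Summability.** An event with $z_d\le1/2$ at size at least $\epsilon$ has impact at most $2z_b/\epsilon$. So $\sum u_i^2$ is finite on bounded intervals on which $N$ is bounded away from zero. Under (b), it is clearly finite on all bounded intervals.

The same holds under (a). In that case $N$ can vanish only at time $0$ and at crash times. For small $t$, an event occurring a time $t$ after such a zero has impact at most $z_b/(z_b+\gamma_bt/2)$, and
$$\int_0^1\!\!\int\Big(\frac{z_b}{z_b+\gamma_bt/2}\Big)^2\Pi(dz)\,dt\le\int1\wedge\frac{2z_b}{\gamma_b}\,d\Pi<\infty .$$

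**Existence.** Assume (a) or (b). Given $\xi$, let $\rho$ be the inhomogeneous Markov process with transition operators $M_{s,t}$. Each $\rho(g)$ is a bounded martingale, and it is right-continuous in probability by summability. So $\rho$ has a càdlàg version.

Its jump at $t_i$ has the law prescribed by the corresponding factor $U_i$ of $M$. Furthermore, given $\xi$,
$$\mathbb E(\rho_t(g)-\rho_0(g))^2=p(M_t)\operatorname{Var}_{\rho_0}g=\sum_{t_i\le t}q(M_{t_i-})p(U_i)\operatorname{Var}_{\rho_0}g=\sum_{t_i\le t}\mathbb E(\Delta\rho_{t_i}(g))^2 .$$
Thus $\rho(g)-\rho_0(g)$ is the $L^2$-sum of these jumps.

The law of $\rho$ up to time $t$ uses $\xi$ only up to time $t$. Hence $\xi$ is Poisson in the joint filtration, and the jumps of $(N,\rho)$ have the compensator prescribed by (2.1). Itô's formula gives the martingale problem.

Under (c), use this construction up to and including the first crash. That crash produces a Dirac measure, which we keep forever. Under (d), keep $\rho$ constant from the start.

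**Uniqueness.** Let $(N,\rho)$ be any solution. The martingale problem for $C_b^2$ functions determines the semimartingale characteristics [JS03, Theorem II.2.42]. Applied to $(N,\rho(g_1),\dots,\rho(g_j))$, this shows that there is no continuous martingale part, and that the drift and jump compensator are those of (2.1).

We use the following representation theorem [IW89, Theorem II.7.4]. If the compensator of a point process is a predictable image of $dt\otimes\nu$, then on an extended space the process is the same image of a Poisson point process with intensity $dt\otimes\nu$. We obtain $\xi$, together with independent uniform marks that decide the resampling at each point. The size solves (3.1), so it is a function of $\xi$.

The jumps of $\rho(g)$ are centred, also given $\xi$ and the past. So the increments of $\rho(g)$ are limits of the sums of its jumps at crashes and at events with $|z|>\epsilon$. Where $\sum_{s<t_i\le t}u_i^2<\infty$, this limit holds in $L^2$ given $\xi$.

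By Itô's formula, the row vector $\mathbf a_t=(\mathbb E[\Phi_\pi(\rho_t)\mid\xi,\mathcal F_s])_\pi$ then satisfies
$$\mathbf a_t=\mathbf a_s+\sum_{s<t_i\le t}\mathbf a_{t_i-}(U_i-I).$$
Since $\sum\|U_i-I\|<\infty$, the only bounded solution is $\mathbf a_sM_{s,t}$. This proves (3.4), and with it uniqueness under (a) or (b). Cases (c) and (d) follow as well, because a martingale in $\mathcal M_1(\mathbb K)$ cannot leave a Dirac measure.

The same argument, applied to the process shifted by a stopping time, gives the strong Markov property. The jump compensator is absolutely continuous in time, which gives quasi-left continuity.

**Non-existence.** Suppose that (a)–(d) all fail and that a solution exists. Let $\zeta=0$ if $x=0$, and let $\zeta$ be the first crash time otherwise. With positive probability $q(M_\zeta)>0$. Hence, by (3.4), $\rho_\zeta$ is not Dirac with positive probability.

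The litter law at threshold $1$ has no atom at $0$, so $Q(0+)=0$. For the crash-free size process started at $0$, Lemma 3.3(1) gives
$$\mathbb E[q(M_{s,t})Q(N_t)]\le\mathbb EQ(N_s)\to0\qquad(s\downarrow0).$$
Here $N_t>0$ for $t>0$, so $M_{s,t}\to S$. By (3.4), $\rho_{\zeta+t}$ is Dirac for all small rational $t>0$. This contradicts right-continuity at $\zeta$.

**The compensated problem.** In part 2, the size solves the linear equation (3.1) with the events $|z|\le1$ compensated. This equation has a unique strong solution. Until $N$ first falls to $\epsilon$ or below, the bound $u_i\le2z_b^i/\epsilon$ for $z_d^i\le1/2$ and the assumption $\int1\wedge|z|^2d\Pi<\infty$ make $\sum u_i^2$ locally finite. The existence and uniqueness arguments above use only these two facts. They therefore apply to the stopped problem for every $\epsilon>0$. ∎
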